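# Thermal coordinates for evaporating black holes and a lower bound on the energy of the explosion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aref'eva and Volovich used thermal coordinates to obtain the black hole temperature $1/2\pi(4M+b)$, which stays finite as $M\to0$, and deduced that evaporation can be completed without an explosion. Their calculation is two-dimensional and keeps the mass fixed. We construct thermal coordinates on the evaporating spacetime itself and treat the four-dimensional field. For the Vaidya metric with an arbitrary non-increasing mass, the temperature of the horizon-regular thermal coordinate lies between $1/8\pi M$ and $1/4\pi M$, and both constants are optimal. We then prove that, in every Hadamard state of the massless scalar field, the energy radiated at late times is at least a universal constant times $\int dv/M^2+1/M_{\rm final}-1/M_{\rm initial}$. Backscattering is included and the evaporation need not be slow. Complete evaporation therefore requires infinite energy, whether the lifetime is finite or infinite. The energy bound extends to a class of spherically symmetric metrics with both ingoing and outgoing fluxes.

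## 1 Introduction

A Schwarzschild black hole of mass $M$ radiates at the temperature $T_H=1/8\pi M$, and its luminosity grows as $M^{-2}$ [1]. We put $G=c=\hbar=1$. Extrapolated to $M=0$, these formulas predict an explosion. They were derived for constant mass, so the extrapolation can be questioned.

Aref'eva and Volovich [2] replaced the Kruskal coordinate by the thermal coordinate $\mathscr U=-e^{-u/(4M+b)}$, where $u$ is the retarded time and $b>0$. For the two-dimensional part of the metric, the vacuum of $\mathscr U$ has the temperature

$$T=\frac1{2\pi(4M+b)}. \tag{1.1}$$

Combined with the Stefan–Boltzmann law, this gives $M\sim{\rm const}/t$ and a luminosity that tends to zero.

On a static background, thermal states with $T\ne T_H$ are singular at the horizon [3, 4], while horizon regularity leads to Hawking's spectrum [5, 6]. These results do not decide what happens when the mass goes to zero, and less is known in that case.

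- The peeling of outgoing rays defines a temperature when the evolution is adiabatic [7]. A trapping horizon also has a local temperature in a scaling limit [8].
- For the four-dimensional field on the Vaidya metric, Dilho Alves [9] compares a detector response on a finite window with that of a frozen Schwarzschild metric. The error terms include the variation of the geometry.
- Divergences at the endpoint were found in two-dimensional or geometric-optics treatments of Vaidya models [10–12]. Thunderbolt singularities appear in numerical studies of effective models [13, 14], and a general breakdown at the endpoint is conjectured in [15].

We ask whether some law of evaporation, together with some regular state, avoids the explosion. For the neutral black holes considered here the answer is no.

The formula $T=1/2\pi B$ for $\mathscr U=-e^{-u/B}$ has a natural extension to any increasing function $U(u)$ [7]:

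$$T(u)=\frac{\kappa(u)}{2\pi},\qquad \kappa=-\frac{U''}{U'}. \tag{1.2}$$

For the Vaidya metric we take for $U$ an area coordinate on an initial light cone, which is regular at the horizon. Theorem 1 gives

$$\frac1{8\pi M}\le T\le\frac1{4\pi M}, \tag{1.3}$$

where $M$ is the mass when the ray leaves the apparent horizon.

Rapid evaporation need not give a Planck spectrum, and in four dimensions the radiation is scattered. So (1.3) alone does not bound the energy. Our main result, Theorem 2, does. It implies that the energy of the radiation emitted while the mass falls from $M(v_1)$ to $M(v_2)$ obeys

$$E\ \ge\ c_0\left(\int_{v_1}^{v_2}\frac{dv}{M(v)^2}+\frac1{M(v_2)}-\frac1{M(v_1)}\right). \tag{1.4}$$

The number $c_0>0$ depends neither on the mass function nor on the state. The bound holds after a state-dependent transient, on intervals of retarded time longer than a fixed multiple of $M(v_2)$. For constant mass the first term has the order of Hawking's luminosity. The second term shows that evaporating quickly does not help. We know of no earlier bound of this kind for the four-dimensional field and an arbitrary mass function.

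The proof uses several known ideas. As in [5], only the short-distance form of the state at the horizon matters. The horizon correlations, which are of Reeh–Schlieder type [16], conflict with a vacuum at infinity, much as in the monogamy argument of [17]. We make this conflict quantitative with a superoscillating wave packet (see [18] for such functions). We then sum over packets using the positive representation of the energy due to Fewster and Eveson [19].

In Sect. 2 we construct the thermal coordinate for the Vaidya metric and prove (1.3). Sect. 3 treats more general metrics. The energy bound is proved in Sect. 4 and applied to the evaporation time in Sect. 5. Sect. 6 discusses its scope.

## 2 Thermal coordinates for the Vaidya metric

### 2.1 Outgoing rays

For $v\ge0$ consider

$$ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad f=1-\frac{2M(v)}r. \tag{2.1}$$

The mass $M\ge0$ is continuous, non-increasing, and smooth where it is positive. Let $M_0=M(0)>0$. Let $v_e$ be the first zero of $M$, with $v_e=\infty$ if there is none.

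Outgoing rays solve $dr/dv=f/2$ with $r(0)=s$. A ray that enters the region $f>0$ stays there, and its radius grows linearly in $v$. We call it escaping. Rays do not cross, and those with small $s$ hit $r=0$. Hence the escaping rays are those with $s>s_H$, where $0<s_H\le2M_0$. The ray $s=s_H$ generates the event horizon.

On an escaping ray $\partial r/\partial s=\exp\int_0^vMr^{-2}dv'$ has a finite limit as $v\to\infty$. We define the retarded time $u(s)$ by requiring $r_u\to-1/2$ at infinity. It increases to a value $u_e\le\infty$ as $s\downarrow s_H$. In the coordinates $(u,v)$,

$$ds^2=-y\,du\,dv+r^2d\Omega^2,\qquad y=-2r_u=\exp\Big(-\int_v^\infty\frac M{r^2}\,dv'\Big). \tag{2.2}$$

From $r_v=f/2$ and $y_v=My/r^2$ we get three identities along a ray:

$$(ry)_v=\frac y2,\qquad \Big(\frac fy\Big)_v=-\frac{2M'}{ry}\ge0,\qquad \Big(\frac yr\Big)_v=\frac{2My}{r^3}-\frac y{2r^2}. \tag{2.3}$$

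Since $f/y\to1$ at infinity, the second identity gives $f\le y\le1$.

We define the thermal coordinate by

$$U=s_H^2-s^2. \tag{2.4}$$

It is smooth across the horizon $U=0$. With $y_0=y(u,0)$ we have $U'=sy_0$. Differentiating $\ln(sy_0)$ and then integrating the third identity in (2.3), we find

$$\kappa=\frac{y_0}{2s}+\int_0^\infty\frac{My}{r^3}\,dv=\int_0^\infty\frac y{4r^2}\,dv. \tag{2.5}$$

### 2.2 Temperature

Let

$$\rho(u)=\min_{v\ge0}r(u,v) \tag{2.6}$$

be the smallest radius on the ray, and let $v_m$ be the last time at which it is attained. Because $f/y$ is non-decreasing, $r$ is non-increasing before $v_m$ and strictly increasing afterwards.

If $s\le2M_0$, the ray leaves the apparent horizon at $v_m$, so $\rho=2M(v_m)$. This covers all sufficiently late rays when $M$ is not constant, because the ray $s=2M_0$ then escapes.

**Theorem 1.** *On every escaping ray*

$$\frac1{2\rho}\le\kappa\le\frac1\rho. \tag{2.7}$$

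*In particular, (1.3) holds with $M=M(v_m)$ on the rays with $s\le 2M_0$. Neither constant in (1.3) can be improved.*

*Proof.* Put $x=1/r$ and $y_m=y(u,v_m)$. Along the ray $y$ increases from $y_0$ to $1$, and (2.5) reads

$$\kappa=\frac{y_0}{2s}+\int x\,dy. \tag{2.8}$$

Since $x\le1/\rho$, we get $\kappa\le(1-y_0/2)/\rho$. This is the upper bound.

For the lower bound we split the ray at $v_m$. For $v\le v_m$ the first identity in (2.3) gives $ry\le\rho y_m$, that is, $x\ge y/\rho y_m$. Therefore

$$\frac{y_0}{2s}+\int_{v\le v_m}x\,dy\ \ge\ \frac{y_0^2}{2\rho y_m}+\frac{y_m^2-y_0^2}{2\rho y_m}=\frac{y_m}{2\rho}. \tag{2.9}$$

For $v>v_m$ the variable $x$ decreases from $1/\rho$ to $0$, and $-dy/dx=2My/f$. Both $M$ and $y/f$ are non-negative and non-increasing in $v$. So $y(x)$ is concave, and it lies above the chord joining $y(0)=1$ to $y(1/\rho)=y_m$. Integration by parts gives

$$\int_{v>v_m}x\,dy=\int_0^{1/\rho}\big(y(x)-y_m\big)\,dx\ \ge\ \frac{1-y_m}{2\rho}. \tag{2.10}$$

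The sum of (2.9) and (2.10) is the lower bound. Optimality follows from the second example below. ∎

### 2.3 Examples

*Constant mass.* Here $y=f$, $\rho=s$ and $\kappa=1/2s$. Thus $T\to1/8\pi M$ at late times.

*Sudden loss of mass.* Let $M=M_0$ for $v\le v_1$, and let it then decrease to $M_1$ within a short time. The ray $s=2M_0$ stays at $r=2M_0$ until $v_m=v_1$. As the duration of the drop tends to zero,

$$y_m\to1-M_1/M_0,\qquad y_0=y_me^{-v_1/4M_0},$$

and $y\to1-2M_1x$ after the drop. Formula (2.8) gives

$$8\pi M_0T\ \to\ 1+\Big(1-\frac{M_1}{M_0}\Big)\Big(1-e^{-v_1/4M_0}\Big). \tag{2.11}$$

The right-hand side takes every value between 1 and 2.

## 3 General thermal coordinates

### 3.1 A condition on the geometry

Let the exterior region $v\ge0$, $u<u_e$ have the metric

$$ds^2=-e^\sigma du\,dv+r^2d\Omega^2. \tag{3.1}$$

We assume that the cone $v=0$ meets the horizon $u=u_e$ in a regular sphere and continues smoothly inside. On this cone $e^\sigma du$ is the differential of an affine parameter. Hence

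$$dU=re^\sigma\big|_{v=0}\,du,\qquad U=0\ \text{ on the horizon}, \tag{3.2}$$

defines a regular coordinate. It reduces to (2.4) for the Vaidya metric. We define $\kappa$ and $\rho$ by (1.2) and (2.6).

Expand a solution of $\Box\Phi=0$ in real spherical harmonics, $\Phi=r^{-1}\sum\psi_{\ell m}Y_{\ell m}$. Each partial wave obeys

$$\psi_{uv}+V_\ell\,\psi=0,\qquad V_\ell=\frac{\ell(\ell+1)e^\sigma}{4r^2}-\frac{r_{uv}}r. \tag{3.3}$$

The quantum argument needs only the following property.

**Condition (A).** There is a constant $A\ge1$ such that, for all late $u$, the function $\rho$ is non-increasing and $A$-Lipschitz, and

$$\frac1{A\rho}\le\kappa\le\frac A\rho,\qquad \int_0^\infty|V_\ell|\,dv\le\frac{A(\ell+1)^2}\rho. \tag{3.4}$$

Moreover, $u_e=\infty$ or $\rho\to0$ as $u\to u_e$.

*Every metric (2.1) satisfies (A) with $A=2$.* Indeed, $0<-r_u\le1/2$ gives the monotonicity and Lipschitz properties of $\rho$. The potential is

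$$V_\ell=\frac{\ell(\ell+1)y}{4r^2}+\frac{My}{2r^3},$$

so (2.5) gives $\int V_\ell\,dv\le(\ell(\ell+1)+\frac12)\kappa$. Theorem 1 now gives (3.4).

For the last property, let $u(v)$ label the ray that crosses the curve $r=4M$ at the time $v<v_e$. Every late ray crosses this curve. On it $f=1/2\le y\le 1$ and $y\,du=f\,dv-2\,dr$. Hence

$$\tfrac12dv-8\,dM\ \le\ du\ \le\ dv-16\,dM,\qquad \rho(u(v))\le4M(v). \tag{3.5}$$

So $u_e$ is finite exactly when $v_e$ is, and $M\to0$ implies $\rho\to0$.

We also note that (A) implies

$$\rho\,U'\to0\qquad(u\to u_e). \tag{3.6}$$

The function $U'$ decreases, which suffices if $\rho\to0$. If $u_e=\infty$, then $U'\to0$ because $\kappa$ is bounded below by a positive constant.

Passing from $U$ to another coordinate regular at the horizon changes $\kappa$ by $O(U')$. By (3.6), the bounds (2.7) hold asymptotically for every such coordinate.

### 3.2 Metrics with ingoing and outgoing fluxes

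The metric (2.1) does not contain the gravitational field of the outgoing radiation. We now show that (A) does not rely on this idealization. Define

$$1-\frac{2\mu}r=-4e^{-\sigma}r_ur_v,\qquad \varepsilon=2r^2e^{-\sigma}G_{uv},\qquad p=G_{\theta\theta}.$$

Here $\mu$ is the Misner–Sharp mass and $G_{ab}$ is the Einstein tensor. For (2.1), $\varepsilon=p=0$.

**Proposition.** *Suppose that $u_e=\infty$ or $\rho\to0$. Suppose also that, for some $K\ge1$, every late ray has the following properties.*

1. *As $v\to\infty$, we have $r\to\infty$, $r_u\to-1/2$ and $\sigma_u\to0$.*
2. *$\mu\ge0$ and $|\varepsilon|+2|p|\le1/2$.*
3. *$0<-r_u\le K$. After the minimum of $r$, also $-r_u\ge1/K$ wherever $r>K\rho$.*

*Then (A) holds with $A=6K^3$.*

The third property excludes large blueshifts, and large redshifts far from the hole. The fluxes $G_{uu}$ and $G_{vv}$ are otherwise unrestricted.

*Proof.* The properties of $\rho$ follow from $0<-r_u\le K$. Put $a=e^\sigma/4r^2$ and $z=-rr_u$. The expressions for $G_{uv}$ and $G_{\theta\theta}$ are equivalent to

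$$r_{uv}/r=a(\varepsilon-2\mu/r),\qquad \sigma_{uv}=a(4\mu/r-2\varepsilon-2p).$$

They give

$$\frac{z_v}{r^2}=a(1-\varepsilon),\qquad(\ln r)_{uv}=a\Big(1+\varepsilon-\frac{4\mu}r\Big),\qquad(\sigma+\ln r)_{uv}=a(1-\varepsilon-2p). \tag{3.7}$$

Along a ray $z$ increases to infinity, and $r\ge\max(\rho,z/K)$. At the minimum of $r$ we have $z\le K\rho$, and once $z\ge K\rho$ we have $r\le Kz$. Therefore

$$\frac1{K^3\rho}\le\int\frac{dz}{r^2}\le\frac{2K}\rho.$$

Let $Z=\int a\,dv$. By (3.2), $\kappa=-(\sigma+\ln r)_u|_{v=0}$. The first and third equations in (3.7) show that $\int dz/r^2$ and $\kappa$ both lie in $[Z/2,3Z/2]$. Thus $Z\le4K/\rho$ and $1/(3K^3\rho)\le\kappa\le6K/\rho$.

Finally, $\int(\ln r)_{uv}\,dv=-(r_u/r)|_{v=0}>0$. The second equation in (3.7) then gives $\int(2a\mu/r)\,dv\le3Z/4$. Since $V_\ell=a(\ell(\ell+1)+2\mu/r-\varepsilon)$,

$$\int|V_\ell|\,dv\le\Big(\ell(\ell+1)+\frac54\Big)Z\le\frac{5K(\ell+1)^2}\rho.\qquad∎$$

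## 4 Radiated energy

### 4.1 The field on light cones

We assume that the exterior region, together with a neighbourhood of the sphere $U=v=0$, lies in a smooth, spherically symmetric, globally hyperbolic spacetime. Let $\omega$ be any Hadamard state of the quantized field $\Phi$. It need not be Gaussian or spherically symmetric, and it may contain incoming radiation.

Fix a partial wave $\psi$ and an arbitrarily distant cone $v=v_*$. For complex test functions define

$$J(h)=\int h(u)\,\partial_u\psi(u,v_*)\,du,\qquad J_0(\zeta)=\int\zeta(U)\,\partial_U\psi(U,0)\,dU.$$

The support of $\zeta$ lies near $U=0$ and may extend inside the hole. Write

$$\|h\|_W^2=\omega\big(J(h)^*J(h)\big)=\iint\bar h(u)\,W(u,u')\,h(u')\,du\,du',\qquad\|\zeta\|_0^2=\omega\big(J_0(\zeta)^*J_0(\zeta)\big).$$

Our Fourier convention is $h=(2\pi)^{-1/2}\int\hat h(k)e^{iku}dk$. The parts of $h$ with $\pm k>0$ are denoted by $h_\pm$. The vacuum kernel and its seminorm are

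$$W_{\rm vac}=-\frac1{4\pi(u-u'-i0)^2},\qquad\|h\|_{\rm vac}^2=\frac12\int_{k<0}|k|\,|\hat h|^2dk. \tag{4.1}$$

This seminorm is invariant under translations and dilations.

The following facts are standard (compare [3, 21]). We include a proof to fix the normalizations.

**Lemma 1.** *There are smooth, real, symmetric functions $w$ and $w_0$ such that $W=W_{\rm vac}+w$ and*

$$\|\zeta\|_0^2=\|\zeta\|^2_{\rm vac}+\iint\bar\zeta(U)\,w_0(U,U')\,\zeta(U')\,dU\,dU'. \tag{4.2}$$

*The commutation relations are*

$$\|h\|_W^2-\|\bar h\|_W^2=\frac i2\int\bar h\,h'\,du, \tag{4.3}$$

$$[J(h),J_0(\zeta)]=\frac i2\int h(u)\,\xi_u(u,v_*)\,du. \tag{4.4}$$

*Here $\xi$ solves (3.3), equals $\zeta(U(u))$ at $v=0$, and vanishes on the rays preceding the support of $\zeta$.*

*Proof.* In a coordinate rectangle let $R(u,v;u',v')$ be the Riemann function of (3.3). It is the solution equal to 1 on $u=u'$ and on $v=v'$, and it is smooth and symmetric. The field commutator is

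$$[\psi(u,v),\psi(u',v')]=-\frac i4R\,\big({\rm sgn}(u-u')+{\rm sgn}(v-v')\big). \tag{4.5}$$

Consequently $\omega(\psi\psi)$ differs from

$$-\frac1{4\pi}R\,\big(\ln(u-u'-i0)+\ln(v-v'-i0)\big) \tag{4.6}$$

by a symmetric distribution.

In the wavefront set of a Hadamard two-point function, the first covector is null with a fixed time orientation, and the second is null with the opposite orientation [20]. Integration over the spheres preserves this property. The covectors in the wavefront set of (4.6) are causal and have the same orientations. The wavefront set of the symmetric difference is also invariant under exchange of the arguments, so it is empty. The difference is therefore smooth.

Now apply $\partial_u\partial_{u'}$. The coefficient of $\ln(v-v'-i0)$ vanishes at $v=v'$. Hence the result is continuous in $(v,v')$ as a distribution in $(u,u')$, and $J(h)$ exists on the state vector as a limit of fields smeared in $v$. At $v=v'$ we have $R=1$, which gives $W=W_{\rm vac}+w$ and (4.3). The same argument in the coordinate $U$ gives (4.2).

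Finally, $\xi(u,v)=\int^uR(u,v;u',0)\,\partial_{u'}\zeta(U(u'))\,du'$. Points of the initial cone with $U>U(u)$ are spacelike to $(u,v_*)$. So (4.5) gives (4.4). ∎

All estimates below are uniform in $v_*$. We also allow $v_*=\infty$ whenever $W$ has a distributional limit as $v_*\to\infty$. This is what it means for the radiation at null infinity to be defined.

### 4.2 The energy bound

The outgoing energy flux in the partial wave is $F(u)=\omega(:\!(\partial_u\psi)^2\!:)=w(u,u)$. For a real test function $g$ put

$$\mathcal E[g]=\frac1\pi\int_0^\infty\|g\,e^{iku}\|_W^2\,dk\ \in[0,\infty]. \tag{4.7}$$

When $W=W_{\rm vac}+w$ with $w$ smooth, we have [19]

$$\mathcal E[g]=\int Fg^2\,du+\frac1{8\pi}\int g'^2\,du. \tag{4.8}$$

Indeed, by symmetry the $k$-integral of the $w$ term extends to the whole line, and it gives $\int w(u,u)g^2du$. By (4.1) the vacuum term is $(4\pi)^{-1}\int_0^\infty k^2|\hat g|^2dk$.

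We make no assumption about the radiation outside the interval being studied. A *continuation* of the radiation on $[u_1,u_2]$ is any positive semidefinite distribution kernel on a larger open interval that satisfies (4.3) and agrees with $W$ on $(u_1,u_2)^2$. The kernel $W$ itself is one example. Formula (4.7) defines $\mathcal E[g]$ for each continuation.

**Theorem 2.** *Assume (A). There are constants $P=P(A)$ and $c=c(A,\ell)>0$ with the following property. For every Hadamard state and every partial wave there is a time $u_0<u_e$, independent of $v_*$, such that*

$$\mathcal E[g]\ \ge\ c\int_{u_1}^{u_2}\frac{du}{\rho(u)^2} \tag{4.9}$$

*whenever $u_0\le u_1<u_2<u_e$ and $u_2-u_1\ge P\rho(u_2)$. This holds for every continuation, and for every test function $g$ with $0\le g\le1$ and $g=1$ on $[u_1,u_2]$.*

We first find a wave packet that is excited in every late interval of length $P\rho$. We then add the contributions of disjoint intervals.

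### 4.3 A wave packet that is always excited

Define the dilation-invariant quantity

$$n(h)=\big(\|h_-\|_2\,\|h_-'\|_2\big)^{1/2},$$

where $\|\cdot\|_2$ is the $L^2$ norm. By (4.1), $\|h\|_{\rm vac}\le n(h)$.

**Lemma 2.** *There are $P=P(A)$, a number $\eta>0$ and a test function $h$ supported in $(1-P,1)$, with $\eta$ and $h$ depending only on $A$ and $\ell$, such that the following holds. For all sufficiently late $u_*$, the function $h_*(u)=h\big(1+(u-u_*)/\rho(u_*)\big)$ satisfies*

$$\|h_*\|_W\ \ge\ n(h_*)+\eta. \tag{4.10}$$

*How late $u_*$ must be does not depend on $v_*$.*

The idea is to construct an operator $J_0(\zeta)$ that almost annihilates $\omega$, and an operator $J(h_*)$ that would almost annihilate the outgoing vacuum. Their commutator will be of order one, so $J(h_*)$ cannot almost annihilate $\omega$.

*Proof.* It suffices to treat finite $v_*$, since (4.10) passes to distributional limits.

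**Step 1: rescaling.** Put $\rho_*=\rho(u_*)$ and $u_c=u_*-\rho_*$, and introduce

$$t=\frac{u-u_c}{\rho_*},\qquad X=\frac{U-U(u_c)}\delta,\qquad\delta=\rho_*U'(u_c).$$

Then $X(0)=0$ and $X'(0)=1$. As $u_*\to u_e$ we have $u_c\to u_e$ and $U(u_c)\to0$. Also $\delta\to0$ by (3.6).

On any fixed bounded range of $t\le1$, and for late $u_*$, condition (A) gives $1\le\rho/\rho_*\le1+A(1-t)$. Hence

$$\frac1{A(1+A-At)}\le-\frac{X''}{X'}\le A,\qquad\rho_*\int_0^\infty|V_\ell|\,dv\le\Lambda:=A(\ell+1)^2. \tag{4.11}$$

In particular,

$$X'(t)\ge\Big(\frac{1+A+A|t|}{1+A}\Big)^{1/A^2}\qquad(t\le0). \tag{4.12}$$

Fix a smooth function $\beta\ge0$ supported in $(-2,-1)$ with $\int\beta(\tau)\tau^{-2}d\tau=1$, and put $D=\pi\max\beta$. The right-hand side of (4.12) tends to infinity with $|t|$. We can therefore choose $N\ge1$, depending only on $A$, such that

$$X(-N)\le-L,\qquad L=32DN. \tag{4.13}$$

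Set $P=3N+1$. Below, $\lambda\ge1$ is a large parameter, and the constants $C$ depend only on $A$ and $\ell$.

**Step 2: the packet at the horizon.** Take a smooth cutoff $0\le\chi_1\le1$ supported in $(-1,1)$ and equal to 1 on $[-\frac12,\frac12]$. Define

$$\zeta(X)=\chi_1(X/L)\,\zeta_G(X),\qquad\zeta_G=\exp\Big(i\lambda X-\frac{\lambda X^2}{2L}\Big).$$

The Fourier transform of $\zeta_G$ is $(L/\lambda)^{1/2}e^{-L(k-\lambda)^2/2\lambda}$, so $\|\zeta_G\|_{\rm vac}\le e^{-\lambda L/2}$. The Sobolev $H^1$ norm of $\zeta-\zeta_G$ is at most $C\lambda e^{-\lambda L/8}$. Also

$$\|\bar\zeta\|^2_{\rm vac}\le\tfrac12\|\zeta\|_2\|\zeta'\|_2\le C\lambda^{1/2}.$$

For both $\zeta$ and $\bar\zeta$, the state-dependent term in (4.2) is bounded by $(2L\delta)^2\sup|w_0|$, with the supremum taken near the horizon. At fixed $\lambda$ this tends to zero as $u_*\to u_e$. Thus, for each $\lambda$ and all sufficiently late $u_*$,

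$$\|\zeta\|_0\le C\lambda e^{-4DN\lambda},\qquad\|\bar\zeta\|_0\le C\lambda^{1/4}. \tag{4.14}$$

**Step 3: the outgoing packet.** For ${\rm Im}\,z>0$ put

$$\varphi(z)=N\int\beta(\tau)\Big(\frac1{\tau-z/N}-\frac1\tau\Big)d\tau.$$

This function is holomorphic and bounded, with $0\le{\rm Im}\,\varphi\le DN$. It extends smoothly to the real axis, where $\varphi'$ is bounded, $\varphi(0)=0$ and $\varphi'(0)=1$.

For real $t\notin(-2N,-N)$ the function $\varphi$ is real and

$$|\varphi(t)|=|t|\int\frac{\beta(\tau)\,d\tau}{|\tau|\,|\tau-t/N|}\ \ge\ \frac{|t|}{1+|t|/N}. \tag{4.15}$$

Let $G(z)=\sin^2z/z^2$, so that $|G|+|G'|\le Ce^{2|{\rm Im}\,z|}/(1+|z|^2)$. Take a smooth cutoff $0\le\chi_2\le1$ supported in $(-3N,1)$ and equal to 1 on $[-2N,\frac12]$. Define

$$H(t)=\frac{G(\lambda\varphi(t))}{1-it},\qquad h=\chi_2H.$$

The function $H$ belongs to the Hardy space of the upper half-plane, so $H_-=0$. Where $\chi_2\neq1$, the function $\varphi$ is real and $|\varphi|\ge1/3$ by (4.15). Hence $\|H-h\|_2\le C\lambda^{-2}$ and $\|(H-h)'\|_2\le C\lambda^{-1}$. It follows that

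$$n(h)\le C\lambda^{-3/2}. \tag{4.16}$$

Everywhere $|h|+|h'|\le C\lambda e^{2DN\lambda}$. By (4.3),

$$\|\bar h_*\|_W\le\|h_*\|_W+C\lambda e^{2DN\lambda}. \tag{4.17}$$

On $[-N,1]$, inequality (4.15) gives the much smaller bound

$$|h(t)|\le\frac C{1+\lambda^2t^2}. \tag{4.18}$$

**Step 4: the commutator.** By (4.13), the solution $\xi$ in (4.4) vanishes for $t\le-N$. So the exponentially large part of $h$ does not contribute. For $-N\le t\le1$,

$$\xi_t(t,v)=\frac d{dt}\zeta(X(t))-\rho_*\int_0^vV_\ell\,\xi\,dv'.$$

Since $|\zeta|\le1$, Gronwall's inequality and (4.11) give $\sup_v|\xi|\le e^{\Lambda(N+1)}$. The scattering term is therefore bounded by $\Lambda e^{\Lambda(N+1)}$, independently of $\lambda$ and $v_*$. By (4.18) it contributes $O(1/\lambda)$ to (4.4).

In the remaining term substitute $t=x/\lambda$. By (4.11), $|X'(t)-1|\le C|t|$ on $[-N,1]$, and we have $|\zeta'|\le C\lambda$. The new integrand is bounded by $C/(1+x^2)$. It converges locally uniformly to $iG(x)e^{ix}$, uniformly over all $X$ satisfying (4.11). Hence

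$$\int_{-N}^1h(t)\,\frac d{dt}\zeta(X(t))\,dt\ \longrightarrow\ i\int_{-\infty}^\infty\frac{\sin^2x}{x^2}e^{ix}dx=\frac{i\pi}2.$$

The commutator thus tends to $-\pi/4$. Its modulus exceeds $1/2$ once $\lambda$ is larger than a constant depending only on $A$ and $\ell$.

**Step 5: conclusion.** The commutator is a multiple of the identity, so it equals its expectation value. The Cauchy–Schwarz inequality gives

$$\tfrac12\le\|\bar h_*\|_W\,\|\zeta\|_0+\|\bar\zeta\|_0\,\|h_*\|_W.$$

Inserting (4.14) and (4.17), we get

$$\tfrac12\le C\lambda^{1/4}\|h_*\|_W+C\lambda^2e^{-2DN\lambda}.$$

For large $\lambda$ this yields $\|h_*\|_W\ge C^{-1}\lambda^{-1/4}$, whereas $n(h_*)\le C\lambda^{-3/2}$ by (4.16). Fix $\lambda=\lambda(A,\ell)$ so large that the difference $\eta$ of these two bounds is positive. Then take $u_*$ late enough for (4.11) and (4.14) to hold. ∎

### 4.4 Summation over packets

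*Proof of Theorem 2.* Let $u_0$ be a time after which Lemma 2 applies. Let $W$ now denote the chosen continuation. We may assume that $\mathcal E[g]<\infty$.

Let $\mathcal H$ be the Hilbert space obtained from test functions with the seminorm $\|\cdot\|_W$. Define $S:L^2(\mathbb R)\to\mathcal H$ by

$$Sq=\frac1{\sqrt{2\pi}}\int_0^\infty\hat q(k)\,\big[g\,e^{iku}\big]\,dk.$$

By (4.7), $S$ is a Hilbert–Schmidt operator with $\|S\|_{HS}^2=\mathcal E[g]/2$. For a test function $q$ we have $Sq=[gq_+]$ and $S\bar q=[g\,\overline{q_-}]$.

Apply (4.3) to $gq_-$. The left-hand side is real, so the term containing $g'$ drops out, and

$$\|gq_-\|_W^2-\|S\bar q\|^2=-\frac12\,{\rm Im}\int g^2\,\overline{q_-}\,q_-'\,du\le n(q)^2.$$

If $q$ is supported in $(u_1,u_2)$, then $q=gq_++gq_-$. Hence

$$\|q\|_W\le\|Sq\|+\|S\bar q\|+n(q). \tag{4.19}$$

Put $a_0=u_2$ and $a_{j+1}=a_j-P\rho(a_j)$. Let $I$ be the largest index with $a_I\ge u_1$. It is finite because $\rho(a_j)\ge\rho(u_2)$, and $I\ge1$ by assumption.

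For $j<I$ let $h_j$ be the packet of Lemma 2 with $u_*=a_j$. These packets have disjoint supports in $(u_1,u_2)$, and $\|h_j\|_2^2=\rho(a_j)\|h\|_2^2$. From (4.10) and (4.19),

$$\|Sh_j\|^2+\|S\bar h_j\|^2\ge\eta^2/2.$$

Each of the families $\{h_j\}$ and $\{\bar h_j\}$ is orthogonal in $L^2$. Therefore

$$\mathcal E[g]=2\|S\|_{HS}^2\ \ge\ \sum_{j<I}\frac{\|Sh_j\|^2+\|S\bar h_j\|^2}{\|h_j\|_2^2}\ \ge\ \frac{\eta^2}{2\|h\|_2^2}\sum_{j<I}\frac1{\rho(a_j)}.$$

Since $\rho$ is non-increasing, the integral of $\rho^{-2}$ over $[a_{j+1},a_j]$ is at most $P/\rho(a_j)$. Over the remainder $[u_1,a_I]$ it is at most $P/\rho(a_I)\le P/\rho(a_{I-1})$. So

$$\int_{u_1}^{u_2}\frac{du}{\rho^2}\le2P\sum_{j<I}\frac1{\rho(a_j)}.$$

This proves (4.9) with $c=\eta^2/(4P\|h\|_2^2)$. ∎

The proof used only positivity and the relations (4.2)–(4.4). This matters for laws such as $M\propto(v_e-v)^{1/3}$, where the metric is not smooth at $v_e$ and the Hadamard condition has no standard meaning there. For such laws Theorem 2 holds for every state that is Hadamard near the sphere $U=v=0$ and obeys the commutation relations (4.3) and (4.4).

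### 4.5 Total energy

Theorem 2 also bounds the total energy of any state compatible with the emitted radiation. A similar minimization over compatible states is used in [22].

**Corollary.** *Let $u_1,u_2$ be as in Theorem 2 for $\ell=0$. Suppose that a state in the outgoing Fock space reproduces the $s$-wave two-point function on $(u_1,u_2)$. Then its mean total energy satisfies*

$$E\ \ge\ \frac{c(A,0)}2\int_{u_1}^{u_2}\frac{du}{\rho^2}. \tag{4.20}$$

*Proof.* Assume $E<\infty$. The $s$-wave two-point function of the Fock state is then a continuation.

Let $J^+$ be the annihilation part of $J$. The energy of each partial wave is non-negative, so $\int\langle J^+(u)^*J^+(u)\rangle\,du\le E/2$. Splitting $J$ into annihilation and creation parts gives

$$\|q\|_W^2\le2\langle J^+(q)^*J^+(q)\rangle+2\langle J^+(\bar q)^*J^+(\bar q)\rangle+2\|q\|_{\rm vac}^2.$$

Take $q=ge^{iku}$ and integrate over $k>0$. By Plancherel's theorem,

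$$\mathcal E[g]\le2E+\frac1{4\pi}\int g'^2du.$$

The last integral can be made arbitrarily small by letting $g$ decay slowly outside $[u_1,u_2]$. Now apply (4.9). ∎

## 5 Evaporation time and the final stage

### 5.1 The bound in terms of the mass

For the Vaidya metric take $u_i=u(v_i)$. By (3.5),

$$\int_{u_1}^{u_2}\frac{du}{\rho^2}\ \ge\ \frac1{32}\int_{v_1}^{v_2}\frac{dv}{M^2}+\frac12\Big(\frac1{M(v_2)}-\frac1{M(v_1)}\Big). \tag{5.1}$$

Together with (4.20), this proves (1.4) with $c_0=c(2,0)/64$, provided that $u_1\ge u_0$ and $u_2-u_1\ge4PM(v_2)$.

Suppose that the radiation is to carry no more than the initial mass, so $E\le M_0$. On such intervals (1.4) gives

$$v_2-v_1\le\frac{M_0^3}{c_0},\qquad\frac1{M(v_2)}\le\frac1{M(v_1)}+\frac{M_0}{c_0}. \tag{5.2}$$

After the transient, the description by a classical metric can thus respect the energy balance for at most a constant times $M_0^3$, and only while the mass stays above a positive value.

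### 5.2 Infinite lifetime

Let $u_e=\infty$ and $\rho\to0$. Fix a test function $0\le g\le1$ equal to 1 on $[0,\tau]$. For large $u_1$ we have $\tau\ge P\rho(u_1+\tau)$, so (4.8) and (4.9) give

$$\int F(u)\,g(u-u_1)^2du\ \ge\ \frac{c\,\tau}{\rho(u_1)^2}-\frac1{8\pi}\int g'^2du\ \longrightarrow\ +\infty. \tag{5.3}$$

At any fixed time resolution, the flux in each partial wave tends to infinity.

Consider the law $M\sim{\rm const}/v$ found in [2]. By (3.5), $\rho(u)=O(1/u)$, so the averaged flux grows at least as $u^2$. In contrast, Planck radiation at the temperature (1.1) carries at most $\pi T^2/12\le1/48\pi b^2$ per partial wave. No Hadamard state on this background has the temperature (1.1).

### 5.3 Finite lifetime

Let $u_e<\infty$. By (A), $\rho(u)\le A(u_e-u)$. For $u_2$ close to $u_e$, the bound (4.20) gives

$$E\ \ge\ \frac{c(A,0)}{2A^2}\Big(\frac1{u_e-u_2}-\frac1{u_e-u_1}\Big)\ \longrightarrow\ \infty. \tag{5.4}$$

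So the radiation before the last ray is not the restriction of any outgoing state of finite energy.

Likewise, by (4.9), every extension of $W$ through $u_e$ that is positive and obeys (4.3) has $\mathcal E[g]=\infty$ when $0\le g\le1$ and $g=1$ near $u_e$. This remains true if $M$ vanishes to infinite order at $v_e$, and whatever is emitted after the last ray.

## 6 Discussion and conclusions

On an evaporating Vaidya black hole, regularity at the horizon removes the freedom represented by the parameter $b$. The temperature (1.2) of the regular thermal coordinate lies between Hawking's value and twice that value for every law of mass loss.

For the four-dimensional scalar field, every Hadamard state radiates at least the energy (1.4). Slow evaporation makes the first term large, and any approach to zero mass makes the second term large. Complete evaporation on these backgrounds is therefore always explosive.

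The result has the following limits.

- The field is a free test field, and we have not solved the semiclassical Einstein equations. Theorem 2 applies to any solution of them that satisfies (A).
- The constant $c$ produced by the proof is very small and depends on $\ell$. We have not found its optimal value. The onset time $u_0$ depends on the state and on the geometry.
- The estimates hold on every cone $v=v_*$. We have not proved that every Hadamard state has a limit at null infinity, only that the estimates pass to the limit when it exists.
- For a finite lifetime we prove that the energy is infinite. We do not prove that the flux diverges pointwise before the last ray.
- The near-extremal charged and rotating scenarios of [23] are not covered. For the Reissner–Nordström metric $\varepsilon=p=Q^2/r^2$, so the hypothesis of the Proposition fails near extremality.

An evaporation of finite energy that is regular at the horizon must therefore leave this setting. It may do so, for example, through stresses of order $1/r^2$ or through the failure of the classical metric.

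## References

1. S. W. Hawking, Nature **248** (1974) 30; Commun. Math. Phys. **43** (1975) 199.
2. I. Aref'eva and I. Volovich, *Quantum explosions of black holes and thermal coordinates*, arXiv:2104.12724.
3. B. S. Kay and R. M. Wald, Phys. Rep. **207** (1991) 49.
4. E. T. Akhmedov et al., *Heating up an environment around black holes and inside de Sitter space*, arXiv:2010.10877.
5. K. Fredenhagen and R. Haag, Commun. Math. Phys. **127** (1990) 273.
6. S. E. Gralla, M. Mizuno and S. Salamat, *Universality of the Unruh state*, arXiv:2612.17146.
7. C. Barceló, S. Liberati, S. Sonego and M. Visser, arXiv:1011.5593; arXiv:1011.5911.
8. F. Kurpicz, N. Pinamonti and R. Verch, Lett. Math. Phys. **111** (2021) 110.
9. F. Dilho Alves, *A generalization of the Fredenhagen–Haag derivation of Hawking radiation for a class of Vaidya space-times*, arXiv:2608.03066.
10. W. A. Hiscock, Phys. Rev. D **23** (1981) 2813 and 2823.
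11. Y. Kuroda, Prog. Theor. Phys. **71** (1984) 1422.
12. R. Eyheralde, *Hawking radiation from an evaporating black hole via Bogoliubov transformations*, arXiv:2205.06140.
13. S. W. Hawking and J. M. Stewart, *Naked and thunderbolt singularities in black hole evaporation*, arXiv:hep-th/9207105.
14. D. A. Lowe and L. Thorlacius, arXiv:2605.00780; arXiv:2612.39598.
15. B. A. Juárez-Aubry, *Quantum strong cosmic censorship and black hole evaporation*, Class. Quantum Grav. **41** (2024) 195027.
16. H. Reeh and S. Schlieder, Nuovo Cimento **22** (1961) 1051.
17. A. Almheiri, D. Marolf, J. Polchinski and J. Sully, JHEP **02** (2013) 062.
18. M. V. Berry, *Faster than Fourier*, in *Quantum Coherence and Reality*, World Scientific (1994).
19. C. J. Fewster and S. P. Eveson, Phys. Rev. D **58** (1998) 084010; C. J. Fewster, Class. Quantum Grav. **17** (2000) 1897.
20. M. J. Radzikowski, Commun. Math. Phys. **179** (1996) 529.
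21. D. W. Janssen and R. Verch, arXiv:2209.00577.
22. A. C. Wall, Phys. Rev. Lett. **118** (2017) 151601.
23. I. Aref'eva and I. Volovich, *Complete evaporation of black holes and Page curves*, arXiv:2202.00548.
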